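# Sharp Exponents in the "It Ain't Over Till It's Over" Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Boolean function with variance $\Omega(1)$ and influences at most $\tau$. Restrict $f$ at random, leaving each coordinate alive with probability $\rho$. We prove that the restricted function has variance at most $\delta$ with probability
$$O_\epsilon\Big(\big(\delta^{\rho/(1-\rho)}+\tau^{\log_2(1/(1-\rho))}\big)^{1-\epsilon}\Big),$$
uniformly in $\delta$, $\tau$ and $0<\rho\le1-\epsilon$. Both exponents are best possible: majority attains the first and tribes the second. In particular, we remove both logarithmic losses from the theorem of Eldan, Wigderson and Wu. We also show that the smallest $\rho$ which guarantees that $f$ is likely to stay nonconstant has order $\log(1/\mathrm{Var}[f])/\log(1/\tau)$.

## 1. Introduction

For $f:\{-1,1\}^n\to[0,1]$, the *influence* of coordinate $i$ is $\mathrm{Inf}_i(f)=\mathbb E[(\partial_if)^2]$, where $\partial_if$ is half the change in $f$ as $x_i$ goes from $-1$ to $1$. When $f$ is Boolean, this is a quarter of the probability that the coordinate is pivotal. Throughout, $\tau\in(0,1]$ is an upper bound on all the influences.

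A *restriction* is a string $y\in\{-1,0,1\}^n$, whose zeros mark the alive coordinates. We write $f|_y$ for the function induced on them. Under the measure $P_\rho$, each coordinate is independently alive with probability $\rho$, and is otherwise a uniform sign. We ask how likely $f|_Y$ is to be constant, or nearly so, when $Y\sim P_\rho$.

**Theorem 1.1** (Boolean case of Theorem 4.1). *For every $\epsilon\in(0,1/2]$ there is $C$ such that for every nonconstant $f:\{-1,1\}^n\to\{0,1\}$ with influences at most $\tau$, every $0<\rho\le1-\epsilon$ and every $\delta\ge0$,*
$$P_\rho\big[\mathrm{Var}[f|_Y]\le\delta\big]\le \mathrm{Var}[f]^{-C}\Big(\delta^{\frac{\rho}{1-\rho}}+\tau^{\log_2\frac1{1-\rho}}\Big)^{1-\epsilon}.$$

Let $\Pi(\rho,\delta,\tau)$ be the supremum of this probability over all $n$ and all such $f$ with variance at least $3/16$. Together with the majority and tribes examples, the theorem gives
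$$\ln\frac1{\Pi(\rho,\delta,\tau)}=(1+o(1))\min\Big\{\frac{\rho}{1-\rho}\ln\frac1\delta,\ \ \log_2\frac1{1-\rho}\cdot\ln\frac1\tau\Big\}\tag{1.1}$$
whenever the minimum tends to infinity and $\rho$ stays bounded away from $1$. Here $\rho$ may be fixed or tend to $0$, and $\delta$ may equal $0$. Giving up the constants in the exponents leaves a simple inequality.

**Corollary 1.2.** *There is an absolute $c>0$ such that for $f$ as above and all $0<\rho\le1$, $\delta\geq0$,*
$$P_\rho\big[\mathrm{Var}[f|_Y]\le\delta\big]\le\frac{\max\{\delta,\tau\}^{c\rho}}{\mathrm{Var}[f]}.$$
*This bound and Theorem 1.1 also hold when exactly $\lceil\rho n\rceil$ random coordinates are alive.*

The closest earlier result is due to Eldan, Wigderson and Wu [EWW, Theorem 4.1]. Write $V=\mathrm{Var}[f]$. For large $n$ and $V=2^{-o(n)}$, they assume
$$\rho\ge\frac CV\cdot\frac{\ln\ln(1/\tau)}{\ln(1/\tau)},\qquad p\ge\frac{8\tau^{\rho/C}}{\rho V},$$
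and show that the restricted variance exceeds $(pV)^{O(\ln(e/\rho)/\rho)}$ with probability at least $1-p$. Corollary 1.2 gives variance $(pV)^{O(1/\rho)}$ under the sole condition $p\ge\tau^{c\rho}/V$. Thus the factors $\ln\ln(1/\tau)$ and $\ln(e/\rho)$ disappear. In addition, the factor $1/V$ in the threshold for $\rho$ becomes $\ln(1/V)$, which is optimal.

The application to block sensitivity in [EWW] improves accordingly. Let $\mathrm{bs}_f(x)$ be the largest number of disjoint sets of coordinates, each of which changes $f(x)$ when flipped.

**Theorem 1.3.** *For $f$ and $c$ as above and every integer $k\ge1$,*
$$\Pr_x[\mathrm{bs}_f(x)\le k]\le2\tau^{c/(2k)}/\mathrm{Var}[f].$$

So if $\mathrm{Var}[f]=\Omega(1)$ and $k=o(\log(1/\tau))$, almost every input has block sensitivity greater than $k$.

### Context and related works

The "it ain't over till it's over" conjecture of Friedgut and Kalai was proved by Mossel, O'Donnell and Oleszkiewicz [MOO], using their invariance principle. They already obtained the exponent $\rho/(1-\rho)$ when $\rho$ is fixed and $\tau$ is sufficiently small in terms of $\delta$ and $\rho$. Their theorem also covers other finite product spaces, which we do not treat. The discrete proof in [EWW] reaches much smaller $\rho$, and that paper identifies majority and tribes as the two obstructions. Equation (1.1) says that, to first order in the exponent, there are no others.

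From [EWW] we borrow the idea of steering a process through the alive coordinates and paying for this in relative entropy. Differentiating along the noise goes back to Gross [Gr]. The link between entropy contraction and hypercontractivity is due to Ahlswede and Gács [AG]. For hypercontractivity of erasures, see Nair and Wang [NW] and [EWW, Section 5].

### Our approach

The process in [EWW] is conditioned to end in $f^{-1}(1)$. We instead condition the restriction on the bad event that $f|_Y$ has tiny mean. This biases the coordinates, and we use the alive ones to cancel every small bias. The cost of doing so accounts for the majority exponent.

If the bad event is more likely than this cost permits, the large biases must be moving $f$. Since the influences are small, this happens only on very small subsets of the cube. We conclude that bad subcubes are often substantially filled by members of a packing of very small sets. We call such a packing *visible*.

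For $\rho\ge1/2$, hypercontractivity bounds visibility with exactly the tribes exponent. For $\rho<1/2$ it does not, since Hamming balls are then more visible than subcubes. We therefore weight visibility by $\delta/(\delta+f)$ and maximize over packings. Applying the first argument to the maximizer shows that it is highly visible. This lets us prove that the maximum decays at the tribes rate as $\rho$ grows.

### Organization

Section 2 collects notation and standard tools. Section 3 constructs the packing. Section 4 proves the main results and their optimality, assuming two lemmas on small sets. Those lemmas are proved in Section 5.

## 2. Preliminaries

### General

We always write
$$t=1-\rho,\qquad s=\ln(1/t),$$
and regard any one of $\rho,t,s$ as determining the others. Expectation under $P_\rho$ is $\mathbb E_\rho$. A *completion* of $y$ is a point of $\{-1,1\}^n$ that agrees with $y$ on its nonzero coordinates. A set $B\subseteq\{-1,1\}^n$ has indicator $\chi_B$ and uniform measure $\mathrm{vol}(B)$. A *$\theta$-random* subset of $[n]$ contains each element independently with probability $\theta$.

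Fix $0<\eta\le1/100$. The exponent $A\ge2$ is chosen in Lemma 4.2 and depends only on $\eta$. So do the constants $C,C_0,C_1$ in the lemmas and their proofs, and $C$ may change from line to line.

KL-divergence uses natural logarithms. The divergence of a sign with mean $b$ from a uniform sign is
$$I(b)=\sup_z\,(bz-\ln\cosh z)=\sum_{k\ge1}\frac{b^{2k}}{2k(2k-1)},\qquad \frac{b^2}2\le I(b)\le b^2\ln2 .$$
By Pinsker's inequality, the means of a $[-1,1]$-valued variable under two laws differ by at most $\sqrt{2\,\mathrm{KL}}$. We also need a form of Shearer's inequality.

**Fact 2.1.** *Let $\pi,\pi'$ be laws on $\{0,1\}^n$, with $\pi'$ a product law, and let $U$ be $\theta$-random. The marginals on $U$ satisfy $\mathbb E_U\,\mathrm{KL}(\pi_U\|\pi'_U)\le\theta\,\mathrm{KL}(\pi\|\pi')$.*

*Proof.* Expand both divergences by the chain rule. By convexity, the term of each $i\in U$ on the left is at most its term on the right. ∎

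### Discrete Fourier analysis

We identify a function on the cube with its multilinear extension. Thus $f(y)$ is the mean of $f|_y$, and $\chi_B(y)$ is the density of $B$ in the subcube $y$.

**Theorem 2.2** (Level-1 inequality; see [IMR]). *If $\mathrm{vol}(B)=\alpha>0$, then $\sum_i\partial_i\chi_B(0)^2\le2\alpha^2\ln(1/\alpha)$.*

**Theorem 2.3** (Reverse hypercontractivity [Bo, MORSS]). *Let $x$ be uniform, and obtain $x'$ by resampling each coordinate independently with probability $\eta$. For all sets $B,F$,*
$$\Pr[x\in B,\ x'\in F]\ge(\mathrm{vol}(B)\,\mathrm{vol}(F))^{1/\eta}.$$

### Martingales

**Fact 2.4.** *Let $\xi_i$ be martingale differences and let $c_i$ be predictable. Suppose that, given the past, $\xi_i$ lies in an interval of length $2|c_i|$. Then with probability at least $1-e^{-z}$,*
$$\sum\xi_i\le\eta\sum c_i^2+\frac z{2\eta}.$$

*Proof.* By Hoeffding's lemma, $\exp(2\eta\sum\xi_i-2\eta^2\sum c_i^2)$ has mean at most $1$. Apply Markov's inequality. ∎

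## 3. Corrected Process

Let $w>0$. A *$w$-packing* $\omega$ assigns weights $\omega_B\ge0$ to the nonempty sets $B$ with $\mathrm{vol}(B)\le2^{-w}$, subject to $\sum_B\omega_B\chi_B\le1$ on the cube. By averaging, the same inequality holds at every restriction. The *visibility* of $\omega$ at $y$ is
$$\Xi_\omega(y)=\sum_B\omega_B\,\chi_B(y)^A\in[0,1].$$
This section proves the following lemma.

**Lemma 3.1.** *There is $C_1$ with the following property. Let $f:\{-1,1\}^n\to[0,1]$ have mean $\mu>0$ and influences at most $\tau$. Let $0<\rho\le1-\eta$ and $K\ge2$. Let $\nu\le e^KP_\rho$ be a probability measure supported on $\{y:f(y)\le e^{-L}\}$. Let $X$ be a uniform completion of $Y\sim\nu$, and let $g$ be the density of $X$ with respect to the uniform measure. Let $D$ be a real number such that either*

*(a) $D=tK$, or*

*(b) $\Pr[g(X)>e^D]\le\mu/20$.*

*If*
$$\rho L\ge(1+12\eta)D+C_1\ln\frac2\mu\qquad\text{and}\qquad2^{-w}\ge\tau\Big(\frac K{\mu\rho}\Big)^{C_1},\tag{3.1}$$
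*then some $w$-packing satisfies $\mathbb E_\nu\,\Xi_\omega\ge(\mu/K)^{C_1}$.*

Set
$$\zeta=\mu/20,\qquad z=\ln(1/\zeta),\qquad\theta=\eta^2\zeta^2/K,$$
and let $S$ be the alive set of $Y$. The *reference law* of $(Y,X)$ is the one with $P_\rho$ in place of $\nu$. Under it the pairs $(Y_i,X_i)$ are independent, $X$ is uniform, and $S$ is independent of $X$. The actual law has density at most $e^K$ with respect to the reference law.

Put $b_i=\mathbb E[X_i\mid X_{<i}]$ and $\beta_i=\mathbb E[Y_i\mid Y_{<i}]$. We regard $b_i$ as a function of $x_{<i}$, equal to zero off the support of $X_{<i}$. The chain rule and Pinsker's inequality give
$$\sum\mathbb E\,b_i^2\le2K,\qquad\sum\mathbb E\,\beta_i^2\le2K.\tag{3.2}$$
Call step $i$ *light* if $|b_i|\le\theta\rho$, and *heavy* otherwise. Write $b_i=a_i+h_i$, where $a_i$ vanishes at heavy steps and $h_i$ vanishes at light steps.

> **Procedure 1** (To correct $X$ on a set $J\subseteq[n]$).
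> For each $i$, using fresh randomness:
> - If $i\in J$ and step $i$ is light, draw a sign $X_i'$ with mean $-a_i(1-\theta\rho)/(\theta\rho)$.
> - Otherwise set $X_i'=X_i$.

All biases here are computed from $X$, not from $X'$. We run the procedure in two ways. In the *real* experiment, $J=S\cap U$ for an independent $\theta$-random set $U$, so $X'$ is a completion of $Y$. In the *ideal* experiment, $X$ has the same law, but $J$ is $\theta\rho$-random and independent of $X$.

### 3.1. The cost of the correction

**Claim 3.2.** *In the ideal experiment, $\mathbb Ef(X')\le7\zeta$.*

*Proof.* We work in the real experiment until the last paragraph. Let $Q=\sum a_i^2$. We first show that with probability at least $1-3\zeta$,
$$(1-5\eta)\,Q/2\le D+2z/\eta.\tag{3.3}$$
Fact 2.4, applied to $a_i(b_i-X_i)$, shows that except with probability $\zeta$,
$$Q\le\sum a_iX_i+\eta Q+z/(2\eta).\tag{3.4}$$

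In case (a), apply Fact 2.4 conditionally on $Y$. Except with probability $\zeta$, it gives $\sum a_i(X_i-Y_i)\le\eta Q+z/(2\eta)$. Since $|a_i|/t\le\eta$, we have
$$\rho+t\cosh(a_i/t)\le\exp\big((1+\eta)a_i^2/(2t)\big).$$
Hence $\exp(\sum a_iY_i/t-(1+\eta)Q/(2t))$ has mean at most $1$ under the reference law, and at most $e^K$ under the actual law. So, except with probability $\zeta$,
$$\sum a_iY_i\le(1+\eta)Q/2+t(K+z).$$
These two bounds and (3.4) give (3.3).

In case (b), $\exp(\sum a_ix_i-Q/2)$ has mean at most $1$ for uniform $x$. Therefore $\mathbb E[\exp(\sum a_iX_i-Q/2)/g(X)]\le1$. Except with probability $2\zeta$, we get $\sum a_iX_i\le Q/2+D+z$. Again (3.4) gives (3.3).

Next we sum over alive coordinates only. Let $u=\eta/(\theta\rho)^2$, so that $ua_i^2\le\eta$. Conditioning on $X$ shows that $\exp(u\sum_{i\in S}a_i^2-(1+\eta)u\rho Q)$ has mean at most $1$ under the reference law. Thus, except with probability $\zeta$,
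$$\sum_{i\in S}a_i^2\le(1+\eta)\rho Q+(K+z)/u\le\rho\big((1+\eta)Q+1\big).\tag{3.5}$$

Now condition on $Y$, and reveal $X$, $U$ and $X'$ one coordinate at a time. For $i\in S$, the conditional mean of $X_i'$ is
$$\sigma_i=-a_i(1-\theta\rho)/\rho,\qquad|\sigma_i|\le\theta.$$
Let $W=\prod_{i\in S}(1+\sigma_iX_i')$. Reweighting by $1/W$ turns $X'$ into a uniform completion of $Y$, so
$$\mathbb E[f(X')/W\mid Y]=f(Y)\le e^{-L}.\tag{3.6}$$
For $|x|\le\theta$ we have $\ln(1+x)\le x-(\frac12-\eta)x^2$. Apply Fact 2.4 to $\sigma_i(X_i'-\sigma_i)$. Except with probability $\zeta$, it yields
$$\ln W\le\Big(\frac12+2\eta\Big)\sum_{i\in S}\sigma_i^2+\frac z{2\eta}.$$
Combine this with (3.3) and (3.5), using $(1+4\eta)(1+\eta)\le(1+12\eta)(1-5\eta)$. With probability at least $1-5\zeta$,
$$\rho\ln W\le(1+12\eta)D+4z/\eta\le\rho(L-z).$$
The last step is (3.1), for large $C_1$. On this event $W\le\zeta e^L$, so (3.6) gives $\mathbb Ef(X')\le6\zeta$.

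It remains to pass to the ideal experiment. By the chain rule, the law of $S$ given $X$ has expected divergence at most $K$ from that of a $\rho$-random set. By Fact 2.1 and data processing, the real law of $(X,J)$ has divergence at most $\theta K$ from the ideal one. Their total variation distance is thus at most $\sqrt{\theta K/2}\le\zeta$. ∎

### 3.2. From heavy steps to a packing

*Proof of Lemma 3.1.* Work in the ideal experiment. Given the first $i-1$ coordinates of $X$, $J$ and $X'$, the mean of $X_i'$ is $h_i$. Define
$$M_i=f(X'_{\le i},0,\dots,0),\qquad d_i=\partial_if(X'_{<i},0,\dots,0),$$
so that $M_0=\mu$ and $M_i-M_{i-1}=d_iX_i'$. Let $\Sigma=\sum\mathbb E\,d_i^2$. Telescoping $M_i^2$ and using (3.2) gives
$$\Sigma\le1+2\sum\mathbb E|h_id_i|\le1+\Sigma/2+4K.$$
Hence $\Sigma\le9K$.

For any $x$ in the cube, let $\bar d_i(x)$ be the mean of $d_i$ when Procedure 1 is run on $x$ with a $\theta\rho$-random $J$. It depends only on $x_{<i}$, and $\sum\mathbb E\,\bar d_i(X)^2\le9K$.

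*Stopping.* Let $N_i=\prod_{j\le i}(1+a_jX_j)$ and $T=9K/\zeta$. Call $i$ *active* if
$$\min_{0\le j<i}N_j\ge\zeta\qquad\text{and}\qquad\sum_{j\le i}\bar d_j^{\,2}\le T.$$
This event is determined by $X_{<i}$, and the active indices form an initial segment $\{1,\dots,m\}$. The process $1/N_i$ is a positive martingale of mean $1$. Doob's and Markov's inequalities therefore give $\Pr[m<n]\le2\zeta$. By Claim 3.2, $\mathbb EM_m\le9\zeta$, and so
$$-\sum\mathbb E\big[h_i\bar d_i\,\mathbf 1_{i\text{ active}}\big]=\mu-\mathbb EM_m\ge\mu-9\zeta.$$

Put $\gamma=\zeta\theta\rho/(2K)$. Let $v_i=\bar d_i$ if $i$ is active and heavy and $|\bar d_i|\ge\gamma$, and let $v_i=0$ otherwise. Then $v_i$ is a function of $x_{<i}$, and $\sum v_i^2\le T$ everywhere on the cube. By (3.2), $\sum\mathbb E|h_i|\le2K/(\theta\rho)$. Discarding the terms with $|\bar d_i|<\gamma$ thus loses at most $\zeta$, and
$$-\sum\mathbb E[b_iv_i(X)]\ge\mu/2.$$
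Moreover,
$$\mathbb E[b_iv_i(X)]=\mathbb E[X_iv_i(X)]=\mathbb E[Y_iv_i(Y)]=\mathbb E[\beta_iv_i(Y)].$$
By Cauchy–Schwarz and (3.2),
$$\sum\mathbb E\,v_i(Y)^2\ge\mu^2/(8K).\tag{3.7}$$

*The supports are small.* Run the ideal experiment with $X$ drawn instead from the density $N_n$. Then $X_i$ has conditional mean $a_i$, so $X'$ is exactly uniform. In this experiment $\mathbb E\,d_i^2\le\mathrm{Inf}_i(f)\le\tau$ by Jensen's inequality. Hence, for uniform $x$,
$$\tau\ge\mathbb E_x\big[N_{i-1}\bar d_i^{\,2}\big]\ge\zeta\gamma^2\,\mathrm{vol}\{v_i\ne0\}.$$
For large $C_1$, (3.1) now gives $\mathrm{vol}\{v_i\ne0\}\le2^{-w}$.

*The packing.* For each $i$ and each integer $k\ge0$, give weight $4^{-k}/(2T)$ to the set $\{|v_i|\ge2^{-k}\}$ if it is nonempty. Weights of repeated sets are added. The total weight at any point is at most $\frac43\sum v_i^2/(2T)\le1$, so this is a $w$-packing $\omega$.

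Fix $y$. Let $p_i=v_i(y)^2$, and let $q_i$ be the mean of $v_i^2$ over the completions of $y$. If $p_i>0$, choose $k$ with $\sqrt{p_i}/4<2^{-k}\le\sqrt{p_i}/2$. By the Paley–Zygmund inequality, $\{|v_i|\ge2^{-k}\}$ has density at least $p_i/(4q_i)$ in $y$. Therefore
$$\Xi_\omega(y)\ge\frac1{32\cdot4^AT}\sum_{i:\,p_i>0}\frac{p_i^{A+1}}{q_i^A}.$$
Since $\sum q_i\le T$, Hölder's inequality and (3.7) give
$$\mathbb E_\nu\,\Xi_\omega\ge\frac1{32\cdot4^A}\Big(\frac{\mu^2}{8KT}\Big)^{A+1}\ge(\mu/K)^{C_1}.\qquad∎$$

## 4. Proofs of the Main Results

**Theorem 4.1.** *For every $\epsilon\in(0,1/2]$ there is $C_*$ such that the following holds. Let $f:\{-1,1\}^n\to[0,1]$ have mean $\mu>0$ and influences at most $\tau$. For all $0<\rho\le1-\epsilon$ and $\delta\ge0$,*
$$P_\rho[f(Y)\le\delta]\le\Big(\frac2\mu\Big)^{C_*}\max\Big\{\delta^{\frac\rho{1-\rho}},\ \tau^{\log_2\frac1{1-\rho}}\Big\}^{1-\epsilon}.$$

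The proof uses two properties of packings, both established in Section 5.

**Lemma 4.2.** *If $A$ is large enough in terms of $\eta$, every $w$-packing satisfies the following.*

*(i) For $1/2\le\rho\le1-\eta$, we have $\mathbb E_\rho\,\Xi_\omega\le e^{-(1-2\eta)ws}$.*

*(ii) For $0<\rho\le1/2$ and $F\subseteq\{-1,1\}^n$, we have $\mathbb E_\rho[\Xi_\omega\,\chi_F^A]\le e^{-(1-3\eta)ws/2}\,\mathrm{vol}(F)$.*

**Lemma 4.3.** *Let $f\ge0$ on the cube, let $\delta>0$, and put $\phi(y)=\delta/(\delta+f(y))$. For every $w$-packing and $0<\rho<1$,*
$$-\frac d{ds}\mathbb E_\rho[\phi\,\Xi_\omega]\ge(1-2\eta)w\,\mathbb E_\rho[\phi\,\Xi_\omega]-\frac C\rho\,\mathbb E_\rho\Big[\phi\,\Xi_\omega\ln\frac1{\Xi_\omega}\Big].$$

*Proof of Theorem 4.1.* Take $\eta=\epsilon/100$, and assume $\delta\le1$. Denote the given parameters by $\rho_*,t_*,s_*$, so that $\rho,t,s$ may vary. Set
$$H=\min\Big\{\frac{\rho_*\ln(1/\delta)}{(1+30\eta)\,t_*},\ (1-\eta)\,s_*\log_2\frac1\tau\Big\},\qquad w=\frac H{s_*}.$$
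It suffices to bound the probability by $(2/\mu)^{C_*}e^{-(1-5\eta)H}$. This is trivial unless $H\ge C_*\ln(2/\mu)$, which we assume. By increasing $\delta$, we may also assume that
$$\delta=e^{-L},\qquad L=(1+30\eta)\,t_*H/\rho_*.$$
We choose $C_*$ last, so large that each constant $C$ arising below satisfies
$$C\ln(2K/\mu)\le\eta^2K\qquad\text{for all }K\ge\eta H.\tag{4.1}$$

We will use Lemma 3.1 with density bound at most $e^{2H}$, at levels $s\in[\eta s_*,s_*]$. At these levels $\rho\ge\eta\rho_*\ge\eta^2s_*$, so $2H/(\mu\rho)\le2w/(\eta^2\mu)$. Also $\tau\le2^{-(1+\eta)w}$ and $w\ge\eta H$. By (4.1), the second condition in (3.1) therefore holds in every application.

Let $\phi=\delta/(\delta+f)$ and define
$$Z(s)=\max_\omega\ \mathbb E_\rho[\phi\,\Xi_\omega]\le1,$$
where $\omega$ ranges over $w$-packings.

Let $p=P_{\rho_*}[f(Y)\le\delta]$. We may assume $p\ge e^{-H}$. Apply Lemma 3.1(a), with $K=H$, to $P_{\rho_*}$ conditioned on $\{f\le\delta\}$. The first condition in (3.1) holds because $\rho_*L-(1+12\eta)t_*H\ge18\eta^2H$. Since $\phi\ge1/2$ on the conditioning event, we obtain
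$$Z(s_*)\ge\tfrac12p\,(\mu/H)^{C_1}\ge p\,e^{-\eta H}.$$
It remains to prove
$$Z(s_*)\le e^{-(1-4\eta)H}.\tag{4.2}$$
For $\rho_*\ge1/2$, this follows from Lemma 4.2(i). For $\rho_*<1/2$ we use the following claim.

**Claim 4.4.** *Suppose $\rho_*<1/2$, $s\in[\eta s_*,s_*]$ and $Z(s)\ge e^{-ws}$. If $\omega$ attains $Z(s)$, then at this value of $s$,*
$$-\frac d{ds}\mathbb E_\rho[\phi\,\Xi_\omega]\ge(1-3\eta)\,wZ(s).$$

The packings form a polytope, so $Z$ is the maximum of finitely many polynomials in $e^{-s}$. It is therefore Lipschitz, and almost everywhere its derivative is that of a maximizer.

If $Z(s_*)\le e^{-H}$, then (4.2) holds. Otherwise, let $s_0\ge\eta s_*$ be minimal such that $Z(s)\ge e^{-ws}$ throughout $[s_0,s_*]$. Either $s_0=\eta s_*$ or $Z(s_0)=e^{-ws_0}$, and in both cases $Z(s_0)\le e^{-w(s_0-\eta s_*)}$. Integrating the claim gives $Z(s_*)\le e^{-(1-3\eta)(1-\eta)H}$, which implies (4.2). ∎

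*Proof of Claim 4.4.* Write $K=ws\in[\eta H,H]$, $Z=Z(s)$ and $\Xi=\Xi_\omega$. Let $\nu$ have density $\phi\,\Xi/Z$ with respect to $P_\rho$. We show that $\Xi$ is rarely small under $\nu$. Put
$$\xi=\frac1{2K^2}\Big(\frac\mu{2K}\Big)^{C_1},\qquad\mathcal B_k=\{e^{-k-1}<\phi\le e^{-k},\ \Xi\le\xi\}\quad(k=0,1,\dots).$$

Suppose that $\nu(\mathcal B_k)\ge K^{-2}$ for some $k$. Then $\nu_k=\nu(\cdot\mid\mathcal B_k)$ is supported on $\{f\le e^{-(L-k-1)}\}$, and
$$\nu_k\le K^2e^{K-k}\,\Xi\,P_\rho\le e^{2K}P_\rho.$$
Let $X$ and $g$ be as in Lemma 3.1 for $\nu_k$. Set $D=(1+4\eta)K/2-k$ and $F=\{g>e^D\}$, so that $\mathrm{vol}(F)\le e^{-D}$. By Jensen's inequality, Lemma 4.2(ii) and (4.1),
$$\Pr[X\in F]^A\le\mathbb E_{\nu_k}\chi_F^A\le K^2e^{K-k-(1-3\eta)K/2-D}=K^2e^{-\eta K/2}\le(\mu/20)^A.$$
So $D$ satisfies condition (b).

The ratio $\rho/s$ decreases in $s$, and $t_*\ge1/2$. Hence $\rho L\ge(1+30\eta)K/2$, and
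$$\rho(L-k-1)-(1+12\eta)D\ge6\eta K-1\ge C_1\ln(2/\mu).$$
Lemma 3.1 now supplies a $w$-packing $\omega'$ with $\mathbb E_{\nu_k}\Xi_{\omega'}\ge2K^2\xi$. But $\Xi\le\xi$ on $\mathcal B_k$ and $Z$ is a maximum, so
$$\mathbb E_{\nu_k}\Xi_{\omega'}\le K^2\xi\,\frac{\mathbb E_\rho[\phi\,\Xi_{\omega'}]}Z\le K^2\xi.$$
This contradiction shows that $\nu(\mathcal B_k)<K^{-2}$ for all $k$.

Since $Z\ge e^{-K}$, both $\nu(\phi\le e^{-x})$ and $\nu(\Xi\le e^{-x})$ are at most $e^{K-x}$. Summing over $k\le2K$ gives
$$\nu(\Xi\le\xi)\le(2K+1)K^{-2}+e^{-K}\le4/K.$$
Integrating the tail, we get
$$\mathbb E_\nu\ln(1/\Xi)\le\ln(1/\xi)+5\le C\ln(2K/\mu).$$
Finally, $\rho\ge s/2=K/(2w)$. By (4.1), the error term in Lemma 4.3 is at most $\eta wZ$. ∎

*Proof of Theorem 1.1 and Corollary 1.2.* For Boolean $f$ we have $\mathrm{Var}[f|_y]=f(y)(1-f(y))$. If this is at most $\delta$, then $f(y)\le2\delta$ or $1-f(y)\le2\delta$. Apply Theorem 4.1 to $f$ and to $1-f$, whose means are at least $V=\mathrm{Var}[f]$. As $V\le1/4$, constant factors can be absorbed into $V^{-C}$. This proves Theorem 1.1.

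Suppose $Y'$ is obtained from $Y$ by fixing some alive coordinates to fresh uniform signs. Then $\mathbb E[\mathrm{Var}[f|_{Y'}]\mid Y]\le\mathrm{Var}[f|_Y]$, and Markov's inequality gives
$$\Pr[\mathrm{Var}[f|_Y]\le\delta]\le2\Pr[\mathrm{Var}[f|_{Y'}]\le2\delta].\tag{4.3}$$
For $\rho'\le\rho$, a $\mathrm{Bin}(n,\rho')$ variable is at most $\lceil\rho n\rceil$ with probability at least $1/2$. So in either model of restriction, the left side of (4.3) is at most $4P_{\rho'}[\mathrm{Var}[f|_Y]\le2\delta]$.

Taking $\rho'=\rho$ transfers Theorem 1.1 to the fixed-size model. Taking $\rho'=\rho/2$ and $\epsilon=1/2$ bounds the probability by $V^{-C}\max\{\delta,\tau\}^{\rho/4}$, for an absolute $C\ge1$. A probability is at most its own $C$-th root, so the corollary holds with $c=1/(4C)$. ∎

### Optimality of our result

*Majority.* Let $\lambda=\rho/t$, and let $\Phi$ be the distribution function of a standard Gaussian $\Gamma$. As $n\to\infty$, the influences of majority tend to $0$. By the central limit theorem, its restricted mean converges in law to $\Phi(\Gamma/\sqrt\lambda)$. For $0<\delta<1$ we have $\Phi(-\sqrt{2\ln(1/\delta)})<\delta$, and therefore
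$$\Pi(\rho,\delta,\tau)\ge\Phi\big(-\sqrt{2\lambda\ln(1/\delta)}\big)=\delta^{(1+o(1))\lambda}\qquad\text{as }\delta^\lambda\to0.$$

*Tribes.* Take the OR of $m$ disjoint ANDs of width $k$ [BL]. Its influences are at most $2^{-k}$. For $\tau<1$, choose $k=\lceil\log_2(1/\tau)\rceil$ and $m=2^k$. The mean then lies in $[1-1/e,3/4]$, so the variance is at least $3/16$. Each AND is fixed to true with probability $(t/2)^k$, independently of the others. Hence
$$\Pi(\rho,\delta,\tau)\ge1-e^{-t^k}\ge\frac t2\,\tau^{\log_2(1/t)}.$$
These two bounds and Theorem 1.1 prove (1.1).

*Small variance.* Now take $m=\alpha2^k$ with $\alpha\le1/4$. The variance is $\Theta(\alpha)$ and the influences are $\Theta(2^{-k})$. By a union bound, the restricted function is identically zero with probability at least $1-\alpha(1+\rho)^k$. This is at least $1/2$ when $\rho\le\ln(1/(2\alpha))/k$. Thus the threshold $\log(1/\mathrm{Var}[f])/\log(1/\tau)$ given by Corollary 1.2 has the right order.

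### 4.1. Block sensitivity

*Proof of Theorem 1.3.* We use the partition argument of [EWW]. Choose $x$ uniformly, and put each coordinate independently into one of $2k$ equally likely parts. Leaving one part alive and fixing the rest according to $x$ gives a sample from $P_{1/(2k)}$.

If the restricted function is nonconstant, that part contains a sensitive block for $x$. So $\mathrm{bs}_f(x)\le k$ forces at least half of the $2k$ restricted functions to be constant. Apply Markov's inequality and Corollary 1.2 with $\delta=0$. ∎

## 5. Small Sets under Random Restrictions

Let $G\ge0$ be any function on $\{-1,0,1\}^n$. Write $G_i^+,G_i^-,G_i^0$ for its values when coordinate $i$ is set to $1,-1,0$. Define $\bar G_i$ and $\ell_i\in[-1,1]$ by $G_i^\pm=\bar G_i(1\pm\ell_i)$, with $\ell_i=0$ if $\bar G_i=0$. Put
$$\mathcal E(G)=t\sum_i\mathbb E_\rho[\bar G_i\,\ell_i^2].$$
If $G$ does not depend on $s$, differentiating the product measure gives
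$$-\frac d{ds}\mathbb E_\rho G=t\sum_i\mathbb E_\rho[\bar G_i-G_i^0].\tag{5.1}$$

### 5.1. A small set forces large biases

**Lemma 5.1.** *There is $C_0$, depending on $\eta$ but not on $A$, such that the following holds. Let $Y$ be any random restriction with $\chi_B(Y)>0$ almost surely, and put $\beta_i=\mathbb E[Y_i\mid Y_{<i}]$. Then*
$$\sum\mathbb E\,I(\beta_i)\ge(1-\eta)\ln\frac1{\mathrm{vol}(B)}-C_0\,\mathbb E\ln\frac1{\chi_B(Y)}.\tag{5.2}$$
*Consequently, if $\mathrm{vol}(B)\le2^{-w}$ and $G\ge0$ vanishes wherever $\chi_B$ does, then*
$$\mathcal E(G)\ge(1-\eta)w\,\mathbb E_\rho G-2C_0\,\mathbb E_\rho\Big[G\ln\frac1{\chi_B}\Big].\tag{5.3}$$

*Proof.* For a suitable $C_0$ and all $b,b'\in[-1,1]$,
$$I(b')\ge(1-\eta)I(b)-C_0(b-b')^2/2.\tag{5.4}$$
Indeed, $I(b)/b^2$ extends to a positive, uniformly continuous function on $[-1,1]$. So there is $c=c(\eta)>0$ such that $I(b')\ge(1-\eta)I(b)$ whenever $|b-b'|\le c|b|$. In the remaining case, $I(b)\le(b-b')^2/c^2$.

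Given $Y$, let $X$ be uniform among its completions that lie in $B$. Put $m_i=\mathbb E[X_i\mid X_{<i},Y_{<i}]$. Since $X\in B$, the chain rule and convexity give
$$\sum\mathbb E\,I(m_i)\ge\ln(1/\mathrm{vol}(B)).$$
Compare $(Y,X)$ with the pair consisting of $Y$ and an unconditioned uniform completion. The divergence is $\mathbb E\ln(1/\chi_B(Y))$, and for the latter pair the analogue of $m_i$ is $\beta_i$. The chain rule and Pinsker's inequality give
$$\sum\mathbb E(m_i-\beta_i)^2\le2\,\mathbb E\ln(1/\chi_B(Y)).$$
Now (5.4) yields (5.2).

For (5.3), assume $G\not\equiv0$ and let $Y$ have law proportional to $GP_\rho$. Conditioning on all the other coordinates can only increase the mean square bias, so
$$\mathbb E\,\beta_i^2\le\frac1{\mathbb E_\rho G}\,\mathbb E_\rho\frac{(t\bar G_i\ell_i)^2}{t\bar G_i+\rho G_i^0}\le\frac{t\,\mathbb E_\rho[\bar G_i\ell_i^2]}{\mathbb E_\rho G}.$$
Combine this with (5.2) and $I(b)\le b^2\ln2$. ∎

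### 5.2. Proof of Lemma 4.2

*Part (i).* Let $r=1+\log_2(1/t)\ge2$, so that $t=2^{1-r}$. We first check that
$$\rho+t\cosh(rz)\le\cosh^rz.\tag{5.5}$$
Both sides are even, and they agree at $0$. For $z>0$, put $x=e^{-2z}$. The derivative of the right side minus the left has the sign of $(1+x)^{r-1}(1-x)-(1-x^r)$. This is nonnegative, since two uses of Bernoulli's inequality give
$$\frac{1-x^r}{1-x}\le1+(r-1)x\le(1+x)^{r-1}.$$
This proves (5.5). By the variational formula for divergence, a law on $\{-1,0,1\}$ with mean $\beta$ therefore has divergence at least $rI(\beta)$ from one coordinate of $P_\rho$.

Let $\nu$ be proportional to $\chi_B^AP_\rho$. We may take $A\ge rC_0$, because $r\le1+\log_2(1/\eta)$. The chain rule and (5.2) then give
$$-\ln\mathbb E_\rho\chi_B^A=\mathrm{KL}(\nu\|P_\rho)+A\,\mathbb E_\nu\ln\frac1{\chi_B}\ge(1-\eta)\,r\ln\frac1{\mathrm{vol}(B)}.$$
Since $(1-\eta)r-1\ge(1-2\eta)(r-1)$, every $B$ in the packing satisfies $\mathbb E_\rho\chi_B^A\le e^{-(1-2\eta)ws}\,\mathrm{vol}(B)$. Sum over $B$, using $\sum\omega_B\mathrm{vol}(B)\le1$.

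*Part (ii).* Denote the given level by $\rho_1,s_1$. Put $\rho_0=\eta\rho_1$, so that the corresponding $s_0$ is at most $\eta s_1$. Let $q=\eta A$, and fix $B$ in the packing.

For $s\in[s_0,s_1]$ and a restriction $y$, obtain $y'$ by keeping each alive coordinate of $y$ alive with probability $\rho_0/\rho$, and fixing the others uniformly. Define
$$u_s(y)=\mathbb E[\chi_B(y')\chi_F(y')]\le\chi_B(y).$$
Its mean $m_B=\mathbb E_\rho u_s=\mathbb E_{\rho_0}[\chi_B\chi_F]$ does not depend on $s$, and $\sum\omega_Bm_B\le\mathrm{vol}(F)$.

At $s=s_1$, two independent completions of $y'$ form the pair in Theorem 2.3 on the subcube $y$. Hence $(\chi_B\chi_F)^A\le u_{s_1}^q$. It therefore suffices to prove
$$\mathbb E_{\rho_1}u_{s_1}^q\le e^{-(1-3\eta)ws_1/2}\,m_B.\tag{5.6}$$
We may assume $m_B>0$.

Write $u=u_s$ and $G=u^q$. From the definition,
$$\partial_su(y)=\frac t\rho\sum_{i:\,y_i=0}\big(\bar u_i(y)-u(y)\big).$$
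Together with (5.1) and the convexity of $x^q$, this gives
$$-\frac d{ds}\mathbb E_\rho G=t\sum_i\mathbb E_\rho\big[\bar G_i-(u_i^0)^q-q(u_i^0)^{q-1}(\bar u_i-u_i^0)\big]\ge t\sum_i\mathbb E_\rho\big[\bar G_i-(\bar u_i)^q\big].$$

With $a=1/q$, we have $(\bar u_i)^q=\bar G_i\,\psi(\ell_i)$, where
$$\psi(\ell)=\Big(\frac{(1+\ell)^a+(1-\ell)^a}2\Big)^{1/a}\ge\sqrt{1-\ell^2}.$$
For $0\le\ell<1$,
$$-\psi'(\ell)=\Big(\frac{\psi(\ell)}{\sqrt{1-\ell^2}}\Big)^{1-a}\sinh\big((1-a)\operatorname{artanh}\ell\big)\ge(1-a)\ell.$$
So $\psi(\ell)\le1-(1-a)\ell^2/2$, and $-\frac d{ds}\mathbb E_\rho G\ge\frac{1-a}2\mathcal E(G)$.

The function $\Lambda(s)=\ln(m_B/\mathbb E_\rho G)$ is thus nonnegative and nondecreasing. By $u\le\chi_B$ and Jensen's inequality,
$$\frac{\mathbb E_\rho[G\ln(1/\chi_B)]}{\mathbb E_\rho G}\le\frac{\mathbb E_\rho[u^q\ln(1/u)]}{\mathbb E_\rho u^q}\le\frac\Lambda{q-1}.$$
Now (5.3) gives
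$$\Lambda'\ge\frac{1-a}2\Big((1-\eta)w-\frac{2C_0\Lambda}{q-1}\Big).$$
For large $A$, the right side is at least $(1-2\eta)w/2$ as long as $\Lambda\le w$. Since $s_1\le\ln2$, it follows that $\Lambda(s_1)\ge(1-2\eta)(1-\eta)ws_1/2$. This proves (5.6). ∎

### 5.3. Proof of Lemma 4.3

The decay rate just obtained is about $w/2$. We now gain a factor of two from the fact that $1/\phi$ is multilinear.

Fix $B$ in the packing, and write $\chi=\chi_B$ and $G=\phi\chi^A$. Consider one coordinate $i$, which we drop from the notation. If $\chi^0=0$, all three values of $G$ vanish, and we set $c=0$. Otherwise write
$$\phi^\pm=\frac{\phi^0}{1\pm m},\qquad\chi^\pm=\chi^0(1\pm c),\qquad(1\pm c)^A=\kappa\,(1\pm c').$$
Here $|m|<1$, $|c|\le1$, $1\le\kappa\le2^A$ and $|c'|\le A|c|$.

Let $\tilde G=\kappa G^0$. Adding and subtracting the identities $G^\pm(1\pm m)=\tilde G(1\pm c')$ gives
$$\bar G(1+\ell m)=\tilde G,\qquad\bar G(\ell+m)=\tilde Gc'.$$
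In particular $\tilde G\le2\bar G$. Eliminating $m$, we find
$$\bar G-G^0\ \ge\ \bar G-\tilde G\ =\ \bar G\ell^2-\tilde Gc'\ell\ \ge\ (1-\eta)\bar G\ell^2-CG^0c^2.$$

Theorem 2.2, applied within each subcube, bounds the sum of the error terms:
$$\sum_i\mathbb E_\rho[G_i^0c_i^2]=\frac1\rho\,\mathbb E_\rho\Big[G\sum_{i:\,Y_i=0}c_i^2\Big]\le\frac2\rho\,\mathbb E_\rho\Big[G\ln\frac1\chi\Big].$$
By (5.1) and (5.3),
$$-\frac d{ds}\mathbb E_\rho G\ge(1-2\eta)w\,\mathbb E_\rho G-\frac C\rho\,\mathbb E_\rho\Big[G\ln\frac1\chi\Big].$$
Multiply by $\omega_B$ and sum over $B$. The lemma follows, because Jensen's inequality gives, at every restriction,
$$\sum_B\omega_B\chi_B^A\ln\frac1{\chi_B}\le\frac{\Xi_\omega}{A-1}\ln\frac{\sum_B\omega_B\chi_B}{\Xi_\omega}\le\Xi_\omega\ln\frac1{\Xi_\omega}.\qquad∎$$
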